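\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newcommand{\ga}{\gamma}
\newcommand{\shm}{\underline{\rm SHM}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short construction of gluing maps and cobordism maps in sutured monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhenkun Li constructed contact gluing maps and cobordism maps in sutured monopole Floer homology. His construction rests on the theorem of Juh\'asz and Zemke that any two contact cell decompositions are related by certain moves. We prove both of Li's main theorems without relating two decompositions by moves. One explicit handle decomposition of a collar reduces the invariance of the gluing map to the invariance of the contact class.
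\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main theorems and background}

Kronheimer and Mrowka \cite{KM10} assigned monopole Floer groups to the balanced members of Gabai's class of sutured manifolds \cite{Gab}. Baldwin and Sivek \cite{BS15} refined these groups to modules $\shm(M,\ga)$ over the Novikov ring $\cR$, canonical up to multiplication by units. In \cite{BS16} they defined a contact class, and a map $C_h$ for each contact handle $h$. They conjectured that a composition of these maps depends only on the contact manifold that the handles build. Li \cite{Li} settled the conjecture and proved the following two theorems, for which we give a simpler proof. All maps are defined up to a unit of $\cR$, and $\doteq$ denotes equality up to a unit.

\begin{thm}[Gluing maps]\label{thm_gluing}
Let $(M,\ga)$ and $(M',\ga')$ be balanced sutured manifolds with $M\subset\inte(M')$. Let $\xi$ be a contact structure on $Z=M'\setminus\inte(M)$ with convex boundary and dividing set $\ga\cup\ga'$. These data determine a map
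$$\Phi_\xi:\shm(-M,-\ga)\to\shm(-M',-\ga')$$
with the following properties.

(1). If $(Z,\xi)$ is a product layer $\partial M\times[0,1]$, then $\Phi_\xi\doteq\shm(\phi)$, where $\phi:M\to M'$ stretches a collar of $\partial M$ over $Z$.

(2). If $\xi'$ is such a contact structure for a further inclusion $M'\subset\inte(M'')$, then $\Phi_{\xi\cup\xi'}\doteq\Phi_{\xi'}\circ\Phi_\xi$.

(3). If $(Z,\xi)$ is a product layer followed by one contact handle $h$, then $\Phi_\xi\doteq C_h\circ\shm(\phi)$, with $\phi$ as in (1).
\end{thm}

\begin{thm}[Sutured cobordism maps]\label{thm_cobordism}
A sutured cobordism $\cW=(W,Z,[\xi])$ between balanced sutured manifolds determines a map
$$\shm(\cW):\shm(M_1,\ga_1)\to\shm(M_2,\ga_2)$$
with the following properties.

(1). The product cobordism $(M\times[0,1],\partial M\times[0,1],[\xi_0])$, with $\xi_0$ invariant in the $[0,1]$ direction, induces the identity.

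(2). For composable cobordisms, $\shm(\cW'\circ\cW)\doteq\shm(\cW')\circ\shm(\cW)$.

(3). There is a canonical pairing $\shm(M,\ga)\times\shm(-M,\ga)\to\cR$. If $\cW^\vee$ is $\cW$ regarded as a cobordism from $(-M_2,\ga_2)$ to $(-M_1,\ga_1)$, then $\shm(\cW)$ and $\shm(\cW^\vee)$ are dual under these pairings.
\end{thm}

A \emph{product layer} is a contact manifold $F\times[0,1]$, with $F$ a closed surface, in which the arcs $\{x\}\times[0,1]$ are flow lines of a nowhere zero contact vector field, and the sutures are the dividing sets of that field. The diffeomorphism $\phi$ is the identity outside a collar and is isotopic to the inclusion. This is the meaning that Li gives to property (1) in \cite[Proposition 4.6]{Li}. A condition on $\xi$ is necessary there, since an overtwisted collar of a ball induces the zero map.

In sutured Heegaard Floer homology, the gluing map is due to Honda, Kazez and Mati\'c \cite{HKM08} and the cobordism map to Juh\'asz \cite{Juh}. Juh\'asz and Zemke \cite{JZ} rebuilt the gluing map from contact handles, and Li follows their route. He invokes their theorem that any two contact cell decompositions are related by isotopies and three kinds of cancelation, and he identifies the map of each canceling pair with the map of a diffeomorphism. Each of the properties (1)--(3) in Theorem \ref{thm_gluing} then needs a further argument with cell decompositions.

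\subsection{Outline of the proof}

For a sequence $\cH$ of handles, write $C_\cH$ for the composition of their maps. Let $F=\partial M$, and enlarge $M$ by a collar $F\times[0,2]$. We build this collar in two stages. A sequence of handles $\cU$ builds the upper half $N=F\times[1,2]$, disjoint from $M$. A sequence $\cL$ then fills in the lower half. We choose these handles to cancel in pairs, so that $C_\cL\circ C_\cU$ is an isomorphism.

Now let $\cH$ be any contact handle decomposition of $Z$, attached along $F\times\{2\}$. Its handles are disjoint from those of $\cL$, so
$$C_\cH\circ(C_\cL\circ C_\cU)\doteq C_\cL\circ(C_\cH\circ C_\cU).$$
On the right, $\cU$ and $\cH$ build the contact manifold $N\cup Z$ from nothing, away from $M$. By excision, their map is the tensor product with the contact class of $N\cup Z$, which does not depend on $\cH$. Hence $C_\cH$ does not depend on $\cH$ either. Since every decomposition is allowed, properties (1)--(3) of Theorem \ref{thm_gluing} hold by definition. We also recover Li's two corollaries.

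\begin{cor}\label{cor_main}
Any two contact handle decompositions of $(Z,\xi)$ induce the same map, as predicted in \cite[Conjecture 1.7]{BS16}. If $\xi$ extends to a contact structure $\xi'$ on $M'$, then $\Phi_\xi$ takes the contact class of $\xi'|_M$ to that of $\xi'$.
\end{cor}

From convex surface theory we need only Giroux flexibility and the existence of contact handle decompositions. We use neither the moves of \cite{JZ} nor the uniqueness part of the Giroux correspondence. The invariance that we do quote is that of the Baldwin--Sivek contact class. It comes from the Seiberg--Witten equations, and its proof in \cite{BS16} uses neither of those two results. No result of \cite{Li} is assumed.

Several ideas come from earlier work. Zarev \cite{Zar} proposed that the Heegaard Floer gluing map is a pairing with a contact class, and Leigon and Salmoiraghi \cite{LS} proved this for the map already constructed in \cite{HKM08}. The constructions in \cite{JZ,Li} also begin by adding a disjoint collar, and the decomposition of $F$ below is a special kind of sutured cell decomposition in the sense of \cite[Definition 3.1]{JZ}. What is new here is the use of one such collar to prove independence of $\cH$. The relation between canceling $1$- and $2$-handles and Dehn twists appears in \cite{BSi,Li}. Lemma \ref{lem_union} is a form of \cite[Proposition 3.22]{Li}, which is also proved by excision. Section \ref{sec_cob} follows the plan of \cite{Juh} and \cite[Section 1.3]{BS16}, and its treatment of duality is a shortened version of Li's.

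\subsection{Further questions}

The contact class of \cite{BS16} needs local coefficients, so we work over $\cR$, as the two theorems do. Li also indicates a version over $\mathbb Z$ and a version for instantons, and we do not treat these. The invariance of the instanton contact class in \cite{BSi} uses the Giroux correspondence. It would be interesting to know whether that can be avoided.

Section \ref{sec_prelim} states the Floer theory that we quote. Section \ref{sec_handles} discusses handle maps and builds the collar. Sections \ref{sec_gluing} and \ref{sec_cob} prove Theorems \ref{thm_gluing} and \ref{thm_cobordism}.

\section{Preliminaries}\label{sec_prelim}
\subsection{Monopole Floer homology of closed manifolds}

Let $\cR$ be the Novikov ring over $\mathbb Z$, and let $I=[0,1]$. Let $Y$ be a closed oriented $3$-manifold containing a closed oriented surface $R$ of genus at least two and a $1$-cycle $\eta$. We write $HM(Y)=HM(Y|R;\Gamma_\eta)$ for its monopole Floer homology with local coefficients, summed over the spin$^c$ structures with $c_1(\mathfrak s)[R]=2g(R)-2$. We use the following facts from \cite{KM07} and \cite[Sections 2--4]{KM10}.

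(F1). Cobordisms, with $2$-chains joining the cycles, induce maps that obey the composition law. There is a pairing of $HM(Y|R;\Gamma_\eta)$ with $HM(-Y|R;\Gamma_{-\eta})$. A cobordism from $Y$ to $Y'$, regarded as one from $-Y'$ to $-Y$, induces the dual map.

(F2). If $Y$ fibers over the circle with fiber $R$, then $HM(Y)\cong\cR$ and the pairing is perfect. We write $\mathbf 1$ for a generator.

(F3). (Excision.) Suppose that each of $Y$ and $Y'$ contains a torus meeting the surface in one non-separating circle and the cycle in one point. Cut along the tori and reglue crosswise, matching the surfaces and the cycles, to obtain $Y*Y'$. There is a cobordism $E$ from $Y\sqcup Y'$ to $Y*Y'$ that is a product away from the tori and induces an isomorphism. Up to a unit, the inverse is induced by $-E$ regarded as a cobordism in the opposite direction. Composing with the K\"unneth map gives
$$E_*:HM(Y)\otimes HM(Y')\to HM(Y*Y'),$$
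which is an isomorphism if one of the two factors is as in (F2).

\subsection{Sutured monopole Floer homology}

A \emph{balanced sutured manifold} $(M,\ga)$ is a compact oriented $3$-manifold without closed components, with an oriented $1$-manifold $\ga$ that meets every component of $\partial M$ and divides $\partial M$ into a positive and a negative region $R_\pm(\ga)$ of equal Euler characteristic. We often drop the sutures from the notation. Then $-M$ stands for $(-M,-\ga)$, and $M^\vee$ stands for $(-M,\ga)$.

Choose a connected surface $T$ of genus at least two with $\partial T\cong\ga$, and glue $T\times[-1,1]$ to a neighborhood of $\ga$. The boundary of the result consists of two copies of a closed surface $R$. Join them by $R\times[-1,1]$, using any gluing diffeomorphism, and choose a non-separating oriented curve $\eta\subset R\times\{0\}$. The resulting closed manifold $Y$, with these data, is a \emph{closure} of $M$, and its \emph{genus} is that of $R$. We call $X=Y\setminus\inte(M)$ a \emph{cap}. It closes up every balanced sutured manifold with the same sutured boundary as $M$.

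Call a closure \emph{adapted} if $T$ contains a one-holed torus $T_0$ on which the gluing diffeomorphism is the identity, and $\eta$ lies in $T_0$. Then $T_0\times S^1\subset X$. A curve $c\subset T_0$ meeting $\eta$ once gives a torus $c\times S^1$ as in (F3). If $Y$ and $Y'$ are adapted closures of $M$ and $M'$, then $Y*Y'$ is a closure of $M\sqcup M'$.

\subsection{Naturality}

\begin{thm}[Baldwin--Sivek \cite{BS15}]\label{thm_nat}
The groups $HM(Y)$ of the closures of $M$ are related by canonical isomorphisms, defined up to units and closed under composition. The following maps are canonical, and every canonical map is a composition of them and their inverses.

(N1). The map of a diffeomorphism of closures that is the identity on $M$.

(N2). The map of a \emph{twist cobordism}: a $4$-dimensional $2$-handle attached along a non-separating curve in $R\times\{t\}$, $t\ne0$, with framing $-1$ relative to that surface. This changes the gluing diffeomorphism by a Dehn twist.

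(N3). The map $x\mapsto E_*(x\otimes\mathbf 1)$ from an adapted closure $Y$ to $Y*(\Sigma_2\times S^1)$, where $\Sigma_2$ is a closed surface of genus two.
\end{thm}

This system of modules is $\shm(M)$. A map between two such systems is specified by its value on one pair of closures. A diffeomorphism $\phi:M\to M'$ makes each closure of $M'$ a closure of $M$. The identity of its Floer group represents a map $\shm(\phi)$, which is functorial and depends only on the isotopy class of $\phi$ \cite{BS15}.

\section{Handle gluing maps and cancelations}\label{sec_handles}
\subsection{Special cobordisms}

Let $M_0$ and $M_1$ be balanced, with the same sutured boundary $F$. A \emph{special cobordism} from $M_0$ to $M_1$ is a compact oriented $4$-manifold $W$ with $\partial W=-M_0\cup(F\times I)\cup M_1$. We often collapse $F\times I$ and speak of a corner along $F$. Closed components of $4$-manifolds are discarded throughout.

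\begin{lem}\label{lem_special}
For a cap $X$, the cobordism $W\cup(X\times I)$, with the $2$-chain $\eta\times I$, induces a map $F_W:\shm(M_0)\to\shm(M_1)$ that is independent of $X$. These maps respect composition, and the mapping cylinder of a diffeomorphism $\phi$ induces $\shm(\phi)$.
\end{lem}

\begin{proof}
Each move in Theorem \ref{thm_nat} is given by a cobordism of caps, extended by a product over $M_i$. The cobordism $W\cup(X\times I)$ is a product over the cap. Composing the two in either order gives the same $4$-manifold and $2$-chain, so their maps commute. The other assertions follow from (F1), using one fixed cap.
\end{proof}

\subsection{The handle gluing maps}

\begin{defn}\label{defn_handle}
A \emph{handle} of index $k$ on $M$ is a ball $h$ whose boundary is divided by one circle $\delta$ into a positive and a negative disk, attached by a sign-preserving embedding of a subsurface $S\subset\partial h$ into $\partial M$. For $k=0,1,2,3$ respectively, $S$ is empty, a pair of disks each meeting $\delta$ in one arc, an annulus meeting $\delta$ in two spanning arcs, or all of $\partial h$. The suture of $M\cup h$ is $(\ga\setminus S)\cup(\delta\setminus S)$.
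\end{defn}

These are the smooth data of a contact handle. Corners are rounded without comment. The manifold $M\cup h$ is balanced unless a $3$-handle creates a closed component, which will never happen below. We recall the maps
$$C_h:\shm(M)\to\shm(M\cup h)$$
of \cite[Section 4.2]{BS16}. They depend only on the smooth data. A handle on $M$ is also a handle on $-M$, and we use the same notation for the map $\shm(-M)\to\shm(-(M\cup h))$.

If $k\le1$, a closure of $M\cup h$ is also a closure of $M$. The map $C_h$ is represented by the identity on any such closure, so it is an isomorphism.

If $k\ge2$, push the attaching sphere of $h$ into $M$, framed by $\partial M$. Attaching a $4$-dimensional $k$-handle along it gives a special cobordism $W_h$ from $M$ to $M\cup h\cup\bar h$. Here $\bar h$ is a mirror copy of $h$, attached along $\partial h\setminus S$ as a handle of index $3-k$. Then
\begin{equation}\label{eq_handle}
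C_h=C_{\bar h}^{-1}\circ F_{W_h}.
\end{equation}
As Li observed, $W_h$ is $(M\cup h)\times I$ with its corner along $\partial M\times\{0\}$. Indeed, with this corner $M\times I$ is a product cobordism whose outgoing end has the collar $\partial M\times I$. The $k$-handle is $h\times I$, attached in that collar along $S\times I$, and $\bar h$ is $h\times\{0\}$.

Contact structures on a sutured manifold always have convex boundary divided by the sutures. Two of them are \emph{equivalent} if they are joined by a path of such structures. By Giroux flexibility \cite{Gir}, equivalence classes can be glued along boundary components with matching sutures; see \cite[Section 2]{Juh}. For the same reason, a handle in the sense of Definition \ref{defn_handle} can be attached as a contact handle after an equivalence.

\begin{thm}[Baldwin--Sivek {\cite[Sections 1.1--1.2]{BS16}}]\label{thm_contact}
A contact structure $\zeta$ on a balanced sutured manifold $N$ has a contact class $\psi(\zeta)\in\shm(-N)$, defined up to a unit. It is invariant under equivalence and natural under contactomorphisms. For the standard ball it generates $\shm\cong\cR$. For a contact handle $h$ of any index, $C_h$ takes the contact class of $N$ to that of $N\cup h$.
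\end{thm}

Besides handles, our sequences may contain product collars attached along boundary components. The map of such a step is $\shm(\phi)$, where $\phi$ is the stretching diffeomorphism, and $C_\cH$ denotes the composition of all the maps in a sequence $\cH$. The map of a product layer also preserves the contact class, since shrinking the layer along its flow lines is an equivalence.

\subsection{Basic properties of handle gluing maps}

The maps $C_h$ and $F_W$ are natural under diffeomorphisms, by their definitions. We use this without comment, in particular to move product collars past other steps.

\begin{lem}\label{lem_commute}
(1). If $W$ is a special cobordism and $h$ is attached to the common boundary of its ends, then $C_h\circ F_W\doteq F_{W\cup(h\times I)}\circ C_h$.

(2). If $h$ and $h'$ are attached to disjoint parts of $\partial M$, then $C_{h'}\circ C_h\doteq C_h\circ C_{h'}$.
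\end{lem}

\begin{proof}
(1). If $h$ has index at most one, choose a cap $X$ for the new boundary. Both sides are induced by $W\cup((h\cup X)\times I)$. Otherwise, note that the $4$-dimensional handle of $W_h$ is attached in a collar of the boundary, over which $W$ is a product. It can therefore be attached before or after $W$. Now use \eqref{eq_handle} and the first case for $\bar h$.

(2). If both indices are at most one, all four maps are the identity on a closure of $M\cup h\cup h'$. If $h$ has index at least two, then $C_{h'}$ commutes with $F_{W_h}$ by (1), so \eqref{eq_handle} lets us replace $h$ by $\bar h$. Doing the same for $h'$ reduces us to the first case.
\end{proof}

\begin{lem}\label{lem_union}
Let $D$ be a ball with one suture. Suppose that two sequences build the same sutured manifold $N'$ from $D$ and induce the same map $\shm(D)\to\shm(N')$. Then for every balanced $M$ they induce the same map $\shm(D\sqcup M)\to\shm(N'\sqcup M)$.
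\end{lem}

\begin{proof}
Fix an adapted closure $Y_M$ of $M$. Finitely many sutured manifolds $N$ occur in the two sequences and in their formulas \eqref{eq_handle}. Fix a genus so large that each of them has an adapted closure $Y_N$ of that genus. Excision gives a map
$$\kappa_N:\shm(N)\otimes HM(Y_M)\to\shm(N\sqcup M),$$
represented by $E_*$ with target $HM(Y_N*Y_M)$.

This map does not depend on $Y_N$. Given two choices, identify their surfaces $T$ so as to match $\partial T$, $T_0$, $c$ and $\eta$. The gluing diffeomorphisms then differ by a diffeomorphism supported in $R\setminus T_0$. That is a product of Dehn twists and their inverses along non-separating curves in $R\setminus T_0$. The corresponding twist cobordisms are products over $T_0\times S^1$. Hence they commute with $E$, and after excision they become twist cobordisms between closures of $N\sqcup M$. They induce canonical maps on both sides by (N2), as required.

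We may therefore choose $Y_N$ separately for each step. For a diffeomorphism, or a handle of index at most one, use a common closure; the step is then the identity both before and after excision. For $F_{W_h}$ use a common cap; the cobordism is then a product over $T_0\times S^1$ and commutes with $E$. So for either sequence $\cH$ we have
$$C_\cH\circ\kappa_D\doteq\kappa_{N'}\circ(C_\cH\otimes{\rm id}).$$
By hypothesis the right side is the same for the two sequences. A closure of $D$ fibers over the circle, so $\kappa_D$ is an isomorphism by (F3).
\end{proof}

\subsection{A collar built from canceling pairs}

Let $(M,\ga)$ be balanced and let $F=\partial M$. We call the $0$-, $1$- and $2$-handles of a handle decomposition of the surface $F$ its \emph{vertex disks}, \emph{bands} and \emph{face disks}. List them in that order as $e_1,\dots,e_m$, and put $G_j=e_1\cup\dots\cup e_j$. A \emph{segment} of $G_j$ is a component of $\partial G_j\setminus\ga$.

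\begin{lem}\label{lem_cells}
The decomposition can be chosen so that each vertex disk and each face disk meets $\ga$ in one arc, all segments are arcs, and each band $e_{j+1}$ misses $\ga$ and joins two different segments of $G_j$.
\end{lem}

\begin{proof}
Place two small vertex disks on each component of $\ga$. Let $G$ be the union of the pieces chosen so far, and call the closure of a component of $F\setminus(G\cup\ga)$ a region. Initially each region has at least two segments, and each of its boundary circles alternates between segments and arcs of $\ga$. A band joining two different segments replaces them by two new ones. So it preserves the alternation and the total number of segments.

A region that is not a disk contains a non-separating arc joining two different segments. A band along this arc raises the Euler characteristic of the region. After finitely many such bands all regions are disks. If a disk has more than one arc of $\ga$ in its boundary, then the two segments adjacent to such an arc are different, and a band parallel to the arc cuts off a bigon. So we can make all regions bigons. The two bigons on either side of each arc of $\ga\setminus G$ form a face disk.
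\end{proof}

\begin{prop}\label{prop_collar}
Let $M^+=M\cup(F\times[0,2])$, with suture $\ga\times\{2\}$. There is a sequence of handles $\cU$ that builds $N=F\times[1,2]$ from the empty set, and a sequence of handles $\cL$, disjoint from $F\times\{2\}$, that builds $M^+$ from $N\sqcup M$, such that
$$C_\cL\circ C_\cU:\shm(-M)\to\shm(-M^+)$$
is an isomorphism.
\end{prop}

\begin{proof}
Take the decomposition of Lemma \ref{lem_cells}. The handles will be
$$U_j=e_j\times[1,2],\qquad L_j=e_j\times[0,1].$$

\emph{Step 1: the sutures.} Give $F$ either its boundary orientation or the opposite one; we make this choice in Step 3. Orient the segments of $G_j$ as parts of $\partial G_j$. Let $P$ be the finite set where $\ga$ meets the boundaries of the vertex disks. Choose a smooth function $f$ on $F$ that vanishes exactly along $\ga$, transversely, and is positive on $R_+(\ga)$ and negative on $R_-(\ga)$. Choose a smooth function $g$, supported near $P$ and zero on all bands, whose sign at each $p\in P$ is the sign of $f$ on the segment that begins at $p$. On the boundary of each $U_j$ and $L_j$, define the positive and negative regions by the sign of
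$$u(x,t)=f(x)\cos\pi t+g(x)\,|\sin\pi t|.$$
Since we use a single function and $u(x,0)=u(x,2)=f(x)$, all attaching maps preserve signs and the final suture is $\ga\times\{2\}$.

Let $s$ be a segment running from $p$ to $q$. For $x\in s$, the only zero of $u(x,\cdot)$ in $[0,1]$ is given by $\cot\pi t=-g(x)/f(x)$. The ratio $g/f$ tends to $+\infty$ at $p$ and to $-\infty$ at $q$. So over $s$ the zeros form an arc from $(p,1)$ to $(q,0)$, together with its reflection in the level $t=1$. Over $p$ and $q$, the function $u$ vanishes only at $t=0,1,2$. See Figure \ref{fig_wall}.

If $e_j$ is a disk, with $\ga\cap e_j$ an arc joining $p$ to $q$, the zero set on $\partial L_j$ is therefore the single circle
$$(p,0)\to(q,0)\to(p,1)\to(q,1)\to(p,0).$$
Its first and third arcs are copies of $\ga\cap e_j$, and the other two span $\partial e_j\times[0,1]$. If $e_j$ is a band, the zero set is the circle $\partial e_j\times\{1/2\}$. The same holds for $U_j$ by reflection.

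Put $A_j=e_j\cap G_{j-1}$. Attach $U_j$ along $A_j\times[1,2]$, and attach $L_j$ along $(A_j\times[0,1])\cup(e_j\times\{0,1\})$. By the description of the circles, both satisfy Definition \ref{defn_handle}. Their indices are $0$ and $1$ for a vertex disk, $1$ and $2$ for a band, and $2$ and $3$ for a face disk. Set $\cU=(U_1,\dots,U_m)$ and $\cL=(L_1,\dots,L_m)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=1.5]
\fill[gray!25] (0,1)--(0.6,1.5)--(5.4,1.5)--(6,2)--(6,0)--(5.4,0.5)--(0.6,0.5)--cycle;
\draw (0,0) rectangle (6,2);
\draw[red,thick] (6,2)--(5.4,1.5)--(0.6,1.5)--(0,1)--(0.6,0.5)--(5.4,0.5)--(6,0);
\draw[dashed] (2.6,1) rectangle (3.4,2);
\draw[very thick] (3,0)--(3,1);
\draw[blue,very thick] (3,0)--(0,0)--(0,2)--(3,2);
\node[below] at (0,0) {$p$};
\node[below] at (3,0) {$x$};
\node[below] at (6,0) {$q$};
\node[right] at (6,0) {$t=0$};
\node[right] at (6,1) {$t=1$};
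\node[right] at (6,2) {$t=2$};
\node[left,blue] at (0,1.5) {$\ell_0$};
\node[right] at (3,0.25) {$\ell$};
\end{tikzpicture}
\caption{The wall over a segment from $p$ to $q$. The suture is red, and $u$ has the sign opposite to $f$ in the shaded region. The dashed rectangle is a foot of the $1$-handle in Step 3.}\label{fig_wall}
\end{figure}

For $i<j$, the handles $L_i$ and $U_j$ meet only along edges $(e_i\cap e_j)\times\{1\}$, which lie in the boundaries of both attaching regions. They become disjoint after a slight shrinking. By Lemma \ref{lem_commute}(2) we may therefore attach the handles in the order $U_1,L_1,U_2,L_2,\dots$. It remains to show that each pair $U=U_{j+1}$, $L=L_{j+1}$, attached to $M_j=M\cup(G_j\times[0,2])$, induces an isomorphism.

\emph{Step 2: disks.} For a vertex disk both indices are at most one, so both maps are isomorphisms. For a face disk, \eqref{eq_handle} and Lemma \ref{lem_commute}(1) give
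$$C_L\circ C_U\doteq C_{\bar L}^{-1}\circ C_{\bar U}^{-1}\circ F_V,$$
where $V$ consists of a $4$-dimensional $2$-handle followed by a $3$-handle. The belt circle of the $2$-handle is the union of the cocore $\{x\}\times[1,2]$ of $U$ with its mirror copy in $\bar U$. The attaching sphere of the $3$-handle is the boundary component $\partial L$ of $M_j\cup U$, pushed into that manifold. Exactly one end of the cocore lies on $\partial L$, so the sphere meets the belt circle once. Thus $V$ is a product, and $F_V$ is an isomorphism.

\emph{Step 3: bands.} Here $C_U$ is an isomorphism, and we must show that $F_{W_L}$ is one too. Let $a$ be the core of the band, with ends $x_1,x_2$ on the segments $s_1\ne s_2$ of $G_j$. The attaching circle of $L$ is $\ell=\partial(a\times[0,1])$. Extend $a$ along each $s_i$ to its initial point $p_i$. The extended arc $\hat a$ is embedded because $s_1\neq s_2$. Consider the simple closed curve
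$$\ell_0=\partial(\hat a\times[0,2])\subset\partial(M_j\cup U).$$
On its horizontal sides $u=f$, and on its vertical sides $u=g(p_i)|\sin\pi t|$. By the choice of $g$, the function $u$ does not change sign on $\ell_0$. So after a small isotopy $\ell_0$ lies in one of the regions $R_\pm$ of $M_j\cup U$. In any closure we can then push it into a level $R\times\{t\}$ with $t\ne0$, and its boundary framing becomes the surface framing. It is non-separating there: it crosses one half of the belt circle of $U$ once, and that half closes up through the connected surface $T$.

To compare $\ell_0$ with $\ell$, push $\ell_0$ across the parts of the walls $[p_i,x_i]\times[0,2]$ that are not covered by $U$. The new curve agrees with $\ell$ outside $U$. On $U$, where $\ell$ runs along $a\times\{1\}$, the new curve goes up around the half of the first foot that faces $p_1$, along $a\times\{2\}$, and down around the half of the second foot that faces $p_2$. These two halves lie on opposite sides of the band, since $\partial G_j$ crosses the two ends of the band in opposite directions. So the new curve winds once around $U$. Thus $\ell$ and $\ell_0$ differ by one Dehn twist along the belt circle of $U$. The handedness of this twist depends only on the orientation chosen for $F$. It is the same for all bands, and it reverses with that orientation.

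Pushing both curves onto the core of $U$ shows that they are isotopic in the interior, and that their boundary framings differ by $\pm1$ according to the handedness. Choose the orientation in Step 1 so that, in $-(M_j\cup U)$, the framing of $\ell$ is $-1$ relative to that of $\ell_0$. Then $W_L$ closes up to a twist cobordism, and $F_{W_L}$ is an isomorphism by (N2).
\end{proof}

\section{The general gluing maps}\label{sec_gluing}

Let $(Z,\xi)$ be a compact contact manifold with convex boundary, and let $F$ be a union of components of $\partial Z$. A \emph{decomposition} of $(Z,[\xi])$ relative to $F$ is a sequence of product layers and contact handles that starts from $F$ and builds $Z$ with a contact structure equivalent to $\xi$. Read backwards, it is a decomposition relative to $\partial Z\setminus F$, in which each $k$-handle has become a $(3-k)$-handle.

Decompositions relative to the empty set exist by a theorem of Giroux; see \cite{Ozb} and \cite[Theorem 1.1]{HKM09}. The relative case follows. Take an invariant collar $F\times[0,2]\subset Z$ and start with the layer $F\times[0,1]$. Build $Z\setminus(F\times[0,2))$ from the empty set. Then fill in $F\times[1,2]$ by reading backwards a decomposition of it relative to the empty set. We can also order the handles by index. The $0$-handles can be attached first and the $3$-handles last, and the feet of a $1$-handle can be slid along the sutures off any $2$-handle.

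\begin{defn}
In the setting of Theorem \ref{thm_gluing}, choose a decomposition $\cH$ of $(Z,[\xi])$ relative to $\partial M$, and set
$$\Phi_\xi=C_\cH:\shm(-M)\to\shm(-M').$$
\end{defn}

No intermediate stage has a closed component, because $M'$ has none.

\begin{prop}\label{prop_independent}
The map $\Phi_\xi$ does not depend on $\cH$. In particular it depends only on the equivalence class of $\xi$.
\end{prop}

\begin{proof}
Let $\cH$ and $\cH'$ be two decompositions, and take $M^+$, $N$, $\cU$ and $\cL$ from Proposition \ref{prop_collar}. The stretching diffeomorphism $M\to M^+$ extends by the identity over $Z$. So it suffices to compare $C_\cH$ and $C_{\cH'}$ on $\shm(-M^+)$, with $Z$ attached along $F\times\{2\}$.

Realize $\cU$ by contact handles, starting from the standard ball $D=U_1$. This gives a contact structure $\zeta$ on $N$. The rest of $\cU$, followed by either $\cH$ or $\cH'$, builds $(N\cup Z,[\zeta\cup\xi])$ from $D$. By Theorem \ref{thm_contact}, both sequences take a generator of $\shm(-D)$ to $\psi(\zeta\cup\xi)$, so they induce the same map. Lemma \ref{lem_union}, applied with reversed orientations, now gives
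$$C_\cH\circ C_\cU\doteq C_{\cH'}\circ C_\cU:\shm(-M)\to\shm\big(-((N\cup Z)\sqcup M)\big).$$
The handles of $\cL$ are disjoint from $Z$. By Lemma \ref{lem_commute}(2),
$$C_\cH\circ C_\cL\circ C_\cU\doteq C_\cL\circ C_\cH\circ C_\cU\doteq C_\cL\circ C_{\cH'}\circ C_\cU\doteq C_{\cH'}\circ C_\cL\circ C_\cU.$$
Since $C_\cL\circ C_\cU$ is an isomorphism, $C_\cH\doteq C_{\cH'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gluing} and Corollary \ref{cor_main}]
By Proposition \ref{prop_independent}, any decomposition computes $\Phi_\xi$. For (1), use the single layer. For (2), concatenate decompositions for $\xi$ and $\xi'$. For (3), use the layer followed by $h$. Finally, each step preserves the contact class by Theorem \ref{thm_contact}.
\end{proof}

\section{The cobordism maps}\label{sec_cob}
\subsection{Construction and functoriality}

A \emph{sutured cobordism} $\cW=(W,Z,[\xi])$ from $M_1$ to $M_2$ is a compact oriented $4$-manifold with $\partial W=-M_1\cup Z\cup M_2$, together with an equivalence class of contact structures on $Z$ with dividing set $\ga_1\cup\ga_2$. We follow the orientation conventions of \cite{Juh}, and write $-\xi$ for $\xi$ with the opposite coorientation.

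The manifold $M_1\cup-Z$ may have closed components, so we puncture it as in \cite{Juh}. Choose a finite disjoint union $B\subset\inte(Z)$ of standard contact balls with convex boundary, meeting every component of $Z$ that is disjoint from $M_2$. Put $Z_B=Z\setminus\inte(B)$. Then $W$ is a special cobordism from $M_1\cup-Z_B$ to $M_2\sqcup B$, and both ends are balanced.

\begin{defn}\label{defn_cob}
The map $\shm(\cW)$ is the composition
$$\shm(M_1)\xrightarrow{\Phi_{-\xi}}\shm(M_1\cup-Z_B)\xrightarrow{F_W}\shm(M_2\sqcup B)\xrightarrow{C_B^{-1}}\shm(M_2),$$
where $C_B$ is the map that attaches the balls of $B$ as $0$-handles.
\end{defn}

When $B$ is empty this is Li's formula. The next lemma moves a handle from the incoming end of a special cobordism to the outgoing end.

\begin{lem}\label{lem_corner}
Let $h$ be a handle of index $2$ or $3$ on $M$, and let $W$ be a special cobordism from $M\cup h$ to $Q$. Let $W'$ be the same $4$-manifold with its corner moved to $\partial M$, so that it is a special cobordism from $M$ to $Q\cup\bar h$. Then
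$$F_W\circ C_h\doteq C_{\bar h}^{-1}\circ F_{W'}.$$
\end{lem}

\begin{proof}
By \eqref{eq_handle} and Lemma \ref{lem_commute}(1), the left side is $C_{\bar h}^{-1}\circ F_{W\cup(\bar h\times I)}\circ F_{W_h}$. Since $W_h=(M\cup h)\times I$, the composite cobordism is $W$ with the two collars $(M\cup h)\times I$ and $\bar h\times I$ added. Absorbing them gives $W'$.
\end{proof}

\begin{prop}
The map $\shm(\cW)$ is well defined and has properties (1) and (2) of Theorem \ref{thm_cobordism}.
\end{prop}

\begin{proof}
Add one more ball $b$ to $B$. A decomposition of $Z_{B\cup b}$ followed by the $3$-handle $b$ is a decomposition of $Z_B$. So Proposition \ref{prop_independent} and Lemma \ref{lem_corner} show that the map is unchanged. Hence two disjoint choices of $B$ give the same map as their union. Any two choices are joined by a sequence in which consecutive choices are disjoint, as one sees by using small balls. Thus the map is independent of $B$.

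Let $\xi_s$ be an equivalence. For $s$ near a given value, Gray's argument gives an isotopy supported near $B$ after which $\xi_s$ is constant near $B$. This isotopy extends over $W$, and the structures on $Z_B$ are then equivalent. By Proposition \ref{prop_independent} the map is locally constant in $s$, and so it depends only on $[\xi]$.

For the product cobordism take $B=\emptyset$. Then $\Phi_{-\xi_0}\doteq\shm(\phi)$ by Theorem \ref{thm_gluing}(1), and $W$ is the mapping cylinder of $\phi^{-1}$. This proves (1).

For (2), let $\cW'=(W',Z',[\xi'])$. Choose $B$ and $B'$ meeting all components of $Z$ and $Z'$, and choose decompositions $\cH$ of $Z_B$ and $\cH'$ of $Z'_{B'}$. By Lemma \ref{lem_commute},
\begin{align*}
\shm(\cW')\circ\shm(\cW)&\doteq C_{B'}^{-1}\circ F_{W'}\circ C_{\cH'}\circ C_B^{-1}\circ F_W\circ C_\cH\\
&\doteq C_{B\cup B'}^{-1}\circ F_{W'\sqcup(B\times I)}\circ F_{W\cup(Z'_{B'}\times I)}\circ C_{\cH'}\circ C_\cH.
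\end{align*}
The two special cobordisms in the last line compose to $W\cup_{M_2}W'$ with collars added along $B$ and $Z'_{B'}$. The sequence $\cH$ followed by $\cH'$ is a decomposition of $(Z\cup Z')_{B\cup B'}$. So the last line is $\shm(\cW'\circ\cW)$.
\end{proof}

\subsection{Duality}

If $(Y,R,\eta)$ is a closure of $M$, then $(-Y,R,-\eta)$ is a closure of $M^\vee=(-M,\ga)$, after reversing the interval coordinate in $R\times[-1,1]$. Their Floer groups are paired by (F1).

\begin{lem}\label{lem_pairing}
Up to a unit, the resulting pairing $\shm(M)\times\shm(M^\vee)\to\cR$ is independent of $Y$.
\end{lem}

\begin{proof}
We check the moves of Theorem \ref{thm_nat}. The case (N1) is clear.

Consider a twist cobordism from $Y$ to $Y'$. Turned around, it is a $2$-handle attached to $-Y'$ along the belt circle. That circle is isotopic to a parallel copy of the original curve in a level of $R\times[-1,1]$. The surgery on it that restores $Y$ has framing $+1$ in $Y'$, and hence $-1$ in $-Y'$. So this is again a twist cobordism. By (F1), the dual of the canonical map from $Y$ to $Y'$ is therefore the canonical map from $-Y'$ to $-Y$, which is the claim.

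For (N3), the canonical map for $M^\vee$ is induced by $-E$. By (F1) and (F3), the dual of the map of $-E$ is inverse to the map of $E$. Thus
$$\langle E_*(x\otimes\mathbf 1),(-E)_*(y\otimes\mathbf 1)\rangle\doteq\langle x,y\rangle\,\langle\mathbf 1,\mathbf 1\rangle$$
as bilinear forms in $x$ and $y$. The factor $\langle\mathbf 1,\mathbf 1\rangle$ is a unit by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cobordism}(3)]
Choose a decomposition of $Z$ relative to $\partial M_1$, ordered by index. Split $Z=Z_1\cup Z_2$ between the $1$-handles and the $2$-handles, and put
$$M_1'=M_1\cup-Z_1,\qquad M_2'=M_2\cup Z_2.$$
Reading $Z_2$ backwards, we see that each $M_i'$ is built from $M_i$ by product collars and handles of index at most one. Let $C_i:\shm(M_i)\to\shm(M_i')$ be the resulting isomorphisms. Let $W'$ be $W$ regarded as a special cobordism from $M_1'$ to $M_2'$.

Every component of $Z$ disjoint from $M_2$ contains a $3$-handle. So in Definition \ref{defn_cob} we may take $B$ to be the union of the $3$-handles. Applying Lemma \ref{lem_corner} to each $2$-handle, starting with the last, gives
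$$\shm(\cW)\doteq C_2^{-1}\circ F_{W'}\circ C_1.$$
Choose a cap $X$ for the common boundary of $M_1'$ and $M_2'$. Then $Y_i=M_i'\cup X$ is also a closure of $M_i$, and on it $C_i$ is the identity. Hence $\shm(\cW)$ is represented by the cobordism $W'\cup(X\times I)$ from $Y_1$ to $Y_2$.

Apply the same argument to $\cW^\vee$, with the decomposition read backwards. The splitting of $Z$ is unchanged, and the two ends are now $(M_2')^\vee$ and $(M_1')^\vee$. So $\shm(\cW^\vee)$ is represented by the same $4$-manifold, regarded as a cobordism from $-Y_2$ to $-Y_1$. The two maps are dual by (F1) and Lemma \ref{lem_pairing}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS15} J.~A. Baldwin and S.~Sivek, \emph{Naturality in sutured monopole and instanton homology}, J. Differential Geom. 100 (2015), 395--480.

\bibitem{BS16} J.~A. Baldwin and S.~Sivek, \emph{A contact invariant in sutured monopole homology}, Forum Math. Sigma 4 (2016), e12; arXiv:1403.1930.

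\bibitem{BSi} J.~A. Baldwin and S.~Sivek, \emph{Instanton Floer homology and contact structures}, Selecta Math. 22 (2016), 939--978.

\bibitem{Gab} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{Gir} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{HKM08} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{HKM09} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009), 637--676.

\bibitem{Juh} A.~Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. 299 (2016), 940--1038.

\bibitem{JZ} A.~Juh\'asz and I.~Zemke, \emph{Contact handles, duality, and sutured Floer homology}, Geom. Topol. 24 (2020), 179--307.

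\bibitem{KM07} P.~B. Kronheimer and T.~S. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KM10} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010), 301--364.

\bibitem{LS} R.~Leigon and F.~Salmoiraghi, \emph{Equivalence of contact gluing maps in sutured Floer homology}, arXiv:2005.04827.

\bibitem{Li} Z.~Li, \emph{Gluing maps and cobordism maps for sutured monopole Floer homology}, arXiv:1810.13071.

\bibitem{Ozb} B.~Ozbagci, \emph{Contact handle decompositions}, Topology Appl. 158 (2011), 718--727.

\bibitem{Zar} R.~Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.

\end{thebibliography}
\end{document}
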